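\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\nn}{\mathrm{nn}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}\ }

\begin{document}

\title[Young-Gibbs measures from a single spin flip]
{Inhomogeneous magnetization and Young-Gibbs measures from a single spin flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Montino, Soprano-Loto and Tsagkarogiannis that describes by Young measures the local magnetizations of an Ising model with a quadratic Kac penalty. Flipping one spin shows that the model is locally an Ising model in a random field, and the monotonicity of the magnetization determines that field. No coarse-graining or estimate of the free energy is needed.
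\end{abstract}

\maketitle

\section{Introduction}

A material with two coexisting phases can sustain an intermediate value of its order parameter by mixing them finely. Continuum theories record the proportions of the mixture in a Young measure \cite{M99}. Koteck\'y and Luckhaus \cite{KL14} introduced Young-Gibbs measures to obtain such a description from statistical mechanics, in the setting of elasticity.

For magnetic systems this was done by Montino, Soprano-Loto and Tsagkarogiannis \cite{MST}. They add to the Ising Hamiltonian a quadratic Kac term of range $\gamma^{-1}$, tuned to produce a given continuous profile $u$. Their main result, \cite[Theorem 2.6]{MST}, says that spin averages on scales much larger than $\gamma^{-1}$ follow $u$. It also says that, for $d=2$ and $\beta>\log\sqrt5$, the statistics on microscopic scales are those of the Ising state of magnetization $u(r)$, which is a mixture of the two pure phases when $|u(r)|$ is below the spontaneous magnetization. Profiles produced instead by a slowly varying field at fixed total magnetization are studied in \cite{AOV}.

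The only earlier proof we know is the one in \cite{MST}. It computes the Lebowitz-Penrose limit of the pressure, reduces the problem to constant profiles, and treats the one-phase and two-phase regimes separately. The second regime takes two further block scales, an analysis of good and bad boxes through decay of correlations and the random-cluster model, and a lower bound on the probability of a prescribed magnetization.

Our proof has none of these steps. The energy cost of a spin flip shows that, seen from a random site, the system converges to a translation invariant Ising state in a random field $b$. Let $h(u)$ be the field that corresponds to the magnetization $u$. Since the magnetization increases with the field, the mean of $(b-h(u))(\sigma-u)$ is non-negative. But by the form of the Kac term, this mean is minus twice the mean square distance between the Kac averages and $u$. Hence that distance vanishes, which determines both the field and the magnetization of the limit. The argument tolerates a small exponential tilt of the measure, and this turns convergence of expectations into exponential concentration.

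The ingredients have well-known precedents. Identifying the limit seen from a random site is the idea of the one-block estimate of \cite{GPV}. Single flips give mean-field equations in \cite{C07}. The sign argument is the usual proof of uniqueness for monotone operators \cite{Mi62}, and the use of tilts is standard in large deviations \cite{E}. We also need that translation invariant states at zero field are mixtures of the two pure phases. This is due to Gallavotti and Miracle-Sol\'e \cite{GM72} at low temperature, and to \cite{MM75,B06,R20} in general. We do not quote it, but include a short Peierls argument for $d=2$ and $\beta>\log\sqrt3$. Thus the proof uses no result of \cite{MST}, and its only inputs on the Ising model are the textbook facts (I1)--(I3) below.

Section \ref{notation} contains the model and the statements. The local limit is found in Section \ref{slocal}, and the Young measures are obtained from it in Section \ref{sYG}. The Peierls argument is in Appendix \ref{app}.

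\section{Notation and results}\label{notation}

Let $\T=[-\frac12,\frac12)^d$ be the unit torus. For $\eps=2^{-q}$, $q\in\mathbb N$, let $\Lambda_\eps=\eps^{-1}\T\cap\Z^d$, regarded as a discrete torus. A function $\psi$ on $\T$ is identified with the function $x\mapsto\psi(\eps x)$ on $\Lambda_\eps$. Fix $\beta>0$ and an even function $\phi\in C^2(\R^d,[0,\infty))$ of integral one that vanishes outside the unit ball. For $v,w:\Lambda_\eps\to\R$, put
\[
Jv(x):=\sum_{y\in\Lambda_\eps}J_\gamma(x,y)v(y),\qquad J_\gamma(x,y):=\gamma^d\phi(\gamma(x-y)),\qquad
\langle v,w\rangle:=\eps^d\sum_{x\in\Lambda_\eps}v(x)w(x),
\]
and $\|v\|^2:=\langle v,v\rangle$. Given $\alpha\in C(\T,\R)$, the measure $\mu_{\Lambda_\eps,\gamma,\alpha}$ on $\{-1,1\}^{\Lambda_\eps}$ is the probability proportional to $e^{-\beta H}$, where
\begin{equation}\label{hamil}
H(\sigma):=-\sum_{x\sim y}\sigma(x)\sigma(y)+\sum_{x\in\Lambda_\eps}\big(J\sigma(x)-\alpha(\eps x)\big)^2
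\end{equation}
and the first sum runs over the nearest-neighbour edges. We write $\sigma^x$ for $\sigma$ with the spin at $x$ reversed. Extending $\sigma$ periodically, we regard $\theta_x\sigma:=\sigma(x+\cdot)$ as an element of $\Omega:=\{-1,1\}^{\Z^d}$. The expectation of $F$ under a measure $\mu$ is $\mu(F)$.

Let $\mathcal G(\beta,b)$ be the set of Gibbs states on $\Omega$ of the nearest-neighbour model in the constant field $b$. The magnetization of a state $G$ is $G(\eta(0))$, where $\eta$ denotes the configuration. The following facts can be found in \cite[Chapters 3, 4 and 6]{FV}. They are already needed to formulate the theorem.
\begin{itemize}
\item[(I1)] As the finite set $V$ increases to $\Z^d$, the zero-field measures $\mu^{\nn}_{V,\pm}$ with $\pm$ boundary conditions converge weakly to translation invariant ergodic states $\mu^{\nn}_{0,\pm}$, of magnetizations $\pm m_\beta$. Every state in $\mathcal G(\beta,0)$ has magnetization in $[-m_\beta,m_\beta]$. If $m_\beta=0$, then $\mu^{\nn}_{0,+}=\mu^{\nn}_{0,-}$.
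\item[(I2)] For $b\ne0$ there is a single Gibbs state $\mu_b^{\nn}$. It is translation invariant and ergodic, depends continuously on $b$, and tends to $\mu^{\nn}_{0,\pm}$ as $b\to0^\pm$. Its magnetization $\varphi(b)$ is odd, strictly increasing, and tends to $1$ as $b\to\infty$.
\item[(I3)] The derivative of the free energy $f_\beta$ is the continuous non-decreasing function $h:(-1,1)\to\R$ given by $h(m)=0$ for $|m|\le m_\beta$ and $h(m)=\varphi^{-1}(m)$ otherwise.
\end{itemize}
In particular, a state in $\mathcal G(\beta,b)$ of magnetization $m$ has $b=h(m)$. As $h$ is non-decreasing,
\begin{equation}\label{mono}
\big(b-h(m')\big)\big(G(\eta(0))-m'\big)\ge0\qquad\text{for all } b\in\R,\ G\in\mathcal G(\beta,b),\ m'\in(-1,1).
\end{equation}
For $|m|\le m_\beta$, choose $\lambda_m\in[0,1]$ with $m=(2\lambda_m-1)m_\beta$. The states
\begin{equation}\label{Gm}
G_m:=\begin{cases}\mu^{\nn}_{h(m)}&\text{if }|m|>m_\beta,\\[2pt]
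\lambda_m\mu^{\nn}_{0,+}+(1-\lambda_m)\mu^{\nn}_{0,-}&\text{if }|m|\le m_\beta\end{cases}
\end{equation}
depend continuously on $m\in(-1,1)$.

From now on we fix $u\in C(\T,(-1,1))$ and take, as in \cite{MST},
\begin{equation}\label{alpha}
\alpha:=u+\tfrac12f_\beta'(u)=u+\tfrac12h(u).
\end{equation}
Our first result describes expectations under small perturbations of the model.

\begin{theorem}[Local limit]\label{local}
Let $\gamma_n\to0$ and $\eps_n/\gamma_n\to0$. Let $\rho_n$ be the probability proportional to $e^{W_n}\mu_{\Lambda_{\eps_n},\gamma_n,\alpha}$, where $\max_{x,\sigma}|W_n(\sigma^x)-W_n(\sigma)|\to0$.
\begin{itemize}
\item[(i)] For all $d$ and $\beta$, we have $\rho_n(\|J\sigma-u\|^2)\to0$.
\item[(ii)] If $d=2$ and $\beta>\log\sqrt3$, then for every $\om\in C(\T,\R)$ and every local function $F$,
\[
\rho_n\Big(\eps_n^d\sum_{x\in\Lambda_{\eps_n}}\om(\eps_nx)F(\theta_x\sigma)\Big)\longrightarrow\int_\T\om(r)\,G_{u(r)}(F)\,dr .
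\]
\end{itemize}
\end{theorem}

The proof is in Section \ref{slocal}. We now turn to the Young measures.

\begin{definition}[Young measure]
A Young measure $\nu$ assigns to each $r\in\T$, in a weakly measurable way, a probability $\nu(r)$ on $[-1,1]$. For $\om\in C(\T,\R)$ and a Lipschitz function $g:[-1,1]\to\R$, we set
\[
L_{\om,g}(\nu):=\int_\T\om(r)\,\nu(r)(g)\,dr .
\]
\end{definition}

Three Young measures appear. The first is $\delta_u:r\mapsto\delta_{u(r)}$. Let $m_{B_R(x)}$ denote the average of the spins in the ball of radius $R$ around $x$. The second is $\nu_{u,R}$, where $\nu_{u,R}(r)$ is the law of $m_{B_R(0)}$ under $G_{u(r)}$. The third is
\[
\nu_u(r):=\begin{cases}\delta_{u(r)}&\text{if }|u(r)|>m_\beta,\\[2pt]
\lambda_{u(r)}\delta_{m_\beta}+(1-\lambda_{u(r)})\delta_{-m_\beta}&\text{if }|u(r)|\le m_\beta.\end{cases}
\]
They are compared with the observable denoted by $L_{\om,g}(m_{B_R(\eps^{-1}\cdot)})$ in \cite{MST}, namely
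\begin{equation}\label{X}
X_R(\sigma):=\eps^d\sum_{x\in\Lambda_\eps}\om(\eps x)\,g\big(m_{B_R(x)}(\sigma)\big).
\end{equation}

\begin{theorem}[Parametrization by Young measures]\label{main}
Fix $\om$ and $g$ as above, and $\delta>0$.
\begin{itemize}
\item[] {\bf Case $R_\gamma\gg\gamma^{-1}$.} If $\gamma R_\gamma\to\infty$, then for all $d$ and $\beta$,
\begin{equation}\label{first}
\lim_{\gamma\to0}\lim_{\eps\to0}\mu_{\Lambda_\eps,\gamma,\alpha}\big(|X_{R_\gamma}-L_{\om,g}(\delta_u)|>\delta\big)=0.
\end{equation}
\item[] {\bf Case $R=O(1)$.} If $d=2$ and $\beta>\log\sqrt3$, then for every fixed $R$,
\begin{equation}\label{second}
\lim_{\gamma\to0}\lim_{\eps\to0}\mu_{\Lambda_\eps,\gamma,\alpha}\big(|X_R-L_{\om,g}(\nu_{u,R})|>\delta\big)=0.
\end{equation}
\item[] {\bf Case $1\ll R\ll\gamma^{-1}$.} If $d=2$ and $\beta>\log\sqrt3$, then
\begin{equation}\label{third}
\lim_{R\to\infty}\lim_{\gamma\to0}\lim_{\eps\to0}\mu_{\Lambda_\eps,\gamma,\alpha}\big(|X_R-L_{\om,g}(\nu_u)|>\delta\big)=0.
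\end{equation}
\end{itemize}
More precisely, for small $\gamma$ (and, in the last case, $R$ fixed and large), these probabilities are at most $2e^{-c|\Lambda_\eps|}$ once $\eps$ is small enough, with $c>0$ independent of $\gamma$ and $\eps$.
\end{theorem}

This is \cite[Theorem 2.6]{MST}, with $\log\sqrt5$ lowered to $\log\sqrt3$. It is proved in Section \ref{sYG}.

\begin{remark}\rm
The conditions $d=2$ and $\beta>\log\sqrt3$ enter only through Lemma \ref{mix}. By \cite[Theorem 1]{R20}, the conclusion of that lemma holds for all $d$ and $\beta$. If one quotes this deeper result in place of Appendix \ref{app}, then Theorems \ref{local} and \ref{main} hold in every dimension and at every temperature, with the same proofs.
\end{remark}

\section{Proof of Theorem \ref{local}}\label{slocal}

We often omit the index $n$, and all error terms are uniform in the site and in the configuration. The kernel $J_\gamma$ is symmetric and non-negative, its entries are $O(\gamma^d)$, and its row sums are Riemann sums that tend to $1$. Its range, measured on $\T$, is at most $\eps/\gamma\to0$. Hence
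\begin{equation}\label{J}
\|Jv\|\le(1+o(1))\|v\|\quad\text{for all }v,\qquad J\psi=\psi+o(1)\quad\text{for each }\psi\in C(\T,\R).
\end{equation}
Define the effective field
\[
b_\sigma:=2J(\alpha-J\sigma).
\]
It takes values in a fixed interval $[-M,M]$. The bound on the entries of $J_\gamma$ and the smoothness of $\phi$ give, for each fixed $z\in\Z^d$,
\begin{equation}\label{slow}
b_{\sigma^x}(x)=b_\sigma(x)+O(\gamma^d),\qquad b_\sigma(x+z)=b_\sigma(x)+O(\gamma).
\end{equation}

Draw $\sigma$ from $\rho_n$ and, independently, a uniform site $x\in\Lambda_\eps$. Let $P_n$ be the law of
\[
(r,b,\eta):=(\eps x,\,b_\sigma(x),\,\theta_x\sigma)\in\T\times[-M,M]\times\Omega .
\]
This space is compact. It suffices to prove the theorem along subsequences on which $P_n$ converges weakly, so assume that $P_n\to P$, and write $\E$ for the expectation under $P$. Under $P$, the point $r$ is uniform on $\T$. Let $\pi_{r,b}$ be the conditional law of $\eta$ given $(r,b)$.

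\step{Step 1: almost surely, $\pi_{r,b}$ is a translation invariant element of $\mathcal G(\beta,b)$.}
Let $\psi$ be continuous on $\T\times[-M,M]$ and let $F$ be local. The change of variables $x\mapsto x+z$ and the second estimate in \eqref{slow} give, in the limit,
\begin{equation}\label{shift}
\E[\psi(r,b)F(\theta_z\eta)]=\E[\psi(r,b)F(\eta)].
\end{equation}
Next, $J\sigma^x=J\sigma-2\sigma(x)J_\gamma(\cdot,x)$. Expanding the square in \eqref{hamil}, we find
\[
H(\sigma^x)-H(\sigma)=2\sigma(x)\Big(b_\sigma(x)+\sum_{y\sim x}\sigma(y)\Big)+4\sum_yJ_\gamma(x,y)^2 .
\]
The last term is $O(\gamma^d)$, and a flip changes $W_n$ by $o(1)$. Therefore
\[
\frac{\rho_n(\sigma^x)}{\rho_n(\sigma)}=c\big(b_\sigma(x),\theta_x\sigma\big)+o(1),\qquad
c(b,\eta):=\exp\Big\{-2\beta\eta(0)\Big(b+\sum_{y\sim0}\eta(y)\Big)\Big\}.
\]
The change of variables $\sigma\mapsto\sigma^x$ and the first estimate in \eqref{slow} now give
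\begin{equation}\label{flip}
\E[\psi(r,b)F(\eta^0)]=\E[\psi(r,b)F(\eta)c(b,\eta)].
\end{equation}
Since $\psi$ is arbitrary and countably many $F$ and $z$ suffice, \eqref{shift} and \eqref{flip} hold conditionally on $(r,b)$, almost surely. Thus $\pi_{r,b}$ is translation invariant, and reversing any one spin multiplies it by the Boltzmann factor of the Ising model in the field $b$. By composing flips, the same is true for any change of finitely many spins. These are the DLR equations.

\step{Step 2: monotonicity.}
Put $v:=\sigma-u$. By \eqref{J} and \eqref{alpha},
\begin{equation}\label{field}
b_\sigma=2(\alpha-u)-2J^2v+o(1)=h(u)-2J^2v+o(1).
\end{equation}
Since $J$ is symmetric, it follows that
\[
\langle b_\sigma-h(u),\,\sigma-u\rangle=-2\|Jv\|^2+o(1).
\]
The $\rho_n$-expectation of the left-hand side is the $P_n$-expectation of a continuous function of $(r,b,\eta)$. Passing to the limit,
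\[
-2\lim_n\rho_n(\|Jv\|^2)=\E\big[\big(b-h(u(r))\big)\big(\eta(0)-u(r)\big)\big].
\]
Condition on $(r,b)$. By Step 1 and \eqref{mono}, the right-hand side is non-negative. Hence
\begin{equation}\label{zero}
\rho_n(\|Jv\|^2)\to0 .
\end{equation}
As $Jv=J\sigma-u+o(1)$, this proves (i).

\step{Step 3: identification of the limit.}
By \eqref{field}, \eqref{J} and \eqref{zero},
\[
\E\big[(b-h(u(r)))^2\big]=4\lim_n\rho_n(\|J^2v\|^2)=0 .
\]
So $b=h(u(r))$ almost surely, and we may write $\pi_r$ for $\pi_{r,b}$. For $\psi\in C(\T,\R)$ we have $\langle\psi,v\rangle=\langle J\psi,v\rangle+o(1)=\langle\psi,Jv\rangle+o(1)$. By \eqref{zero} again,
\[
\E\big[\psi(r)(\eta(0)-u(r))\big]=\lim_n\rho_n(\langle\psi,Jv\rangle)=0 .
\]
Thus, for almost every $r$, the measure $\pi_r$ is a translation invariant Gibbs state with field $h(u(r))$ and magnetization $u(r)$. If $|u(r)|>m_\beta$, then $\pi_r=G_{u(r)}$ by (I2). If $|u(r)|\le m_\beta$, the field is zero and we use the following lemma, proved in Appendix \ref{app}.

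\begin{lemma}\label{mix}
Let $d=2$ and $\beta>\log\sqrt3$. Every translation invariant $G\in\mathcal G(\beta,0)$ is a convex combination of $\mu^{\nn}_{0,+}$ and $\mu^{\nn}_{0,-}$.
\end{lemma}

Such a combination is determined by its magnetization, so again $\pi_r=G_{u(r)}$. The expectation in (ii) converges to $\E[\om(r)F(\eta)]=\int_\T\om(r)\pi_r(F)\,dr$, and the proof is complete. \qed

\section{Young-Gibbs measures, proof of Theorem \ref{main}}\label{sYG}

\subsection{Proof of \eqref{first} and \eqref{second}}
Write $\mu=\mu_{\Lambda_\eps,\gamma,\alpha}$. Let $\ell:=L_{\om,g}(\delta_u)$ in the first case and $\ell:=L_{\om,g}(\nu_{u,R})$ in the second. For $t>0$, call the parameters \emph{$t$-small} if $\gamma\le t$ and $\eps/\gamma\le t$ and, in the first case, also $1/(\gamma R)\le t$ and $\eps R\le t$. In the second case $R$ stays fixed. In both iterated limits the parameters are eventually $t$-small, whatever $t$ is.

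For $s\in\R$, let $\rho^s$ be the probability proportional to $e^{s|\Lambda_\eps|X_R}\mu$. We claim that there is $t>0$ such that
\begin{equation}\label{claim}
|\rho^{\pm t}(X_R)-\ell|\le\delta/2\qquad\text{for all $t$-small parameters.}
\end{equation}
If not, choose for each $n$ a sign and $\frac1n$-small parameters that violate \eqref{claim} with $t=\frac1n$, and let $\rho_n=\rho^{\pm1/n}$. A flip changes $|B_R|$ of the averages $m_{B_R(x)}$, each by $2/|B_R|$. So it changes $|\Lambda_\eps|X_R$ by at most $2\|\om\|_\infty\Lip(g)$, for any $R$, and Theorem \ref{local} applies to $\rho_n$. We obtain a contradiction by showing that $\rho_n(X_R)\to\ell$.

In the second case, this is Theorem \ref{local}(ii) with $F=g(m_{B_R(0)})$.

In the first case, let $A_R$ be the operator that averages over balls of radius $R$, so that $A_R\sigma(x)=m_{B_R(x)}$. It commutes with $J$ and has norm one. The spin averages over two balls with centres at distance at most $\gamma^{-1}$ differ by $O(1/(\gamma R))$. Hence $A_R\sigma=JA_R\sigma+o(1)=A_RJ\sigma+o(1)$. Also $A_Ru=u+o(1)$, since $\eps R\to0$. Therefore $\|A_R\sigma-u\|\le\|J\sigma-u\|+o(1)$, and
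\[
|X_R-\ell|\le\|\om\|_\infty\Lip(g)\,\|J\sigma-u\|+o(1).
\]
Theorem \ref{local}(i) gives $\rho_n(X_R)\to\ell$, and \eqref{claim} is proved.

Now take $s=\pm t$. By Jensen's inequality and \eqref{claim},
\[
\mu\big(e^{s|\Lambda_\eps|(X_R-\ell)}\big)=\frac1{\rho^s\big(e^{-s|\Lambda_\eps|(X_R-\ell)}\big)}\le e^{s|\Lambda_\eps|(\rho^s(X_R)-\ell)}\le e^{t\delta|\Lambda_\eps|/2}.
\]
By Markov's inequality, for all $t$-small parameters,
\begin{equation}\label{exp}
\mu(|X_R-\ell|>\delta)\le2e^{-t\delta|\Lambda_\eps|/2}.
\end{equation}
This proves \eqref{first} and \eqref{second}, together with the exponential bound. \qed

\subsection{Proof of \eqref{third}}
Under each of the ergodic states $\mu_b^{\nn}$ and $\mu^{\nn}_{0,\pm}$, the average $m_{B_R(0)}$ converges in probability to the magnetization as $R\to\infty$. So $\nu_{u,R}(r)\to\nu_u(r)$ weakly for every $r$. By bounded convergence, $|L_{\om,g}(\nu_{u,R})-L_{\om,g}(\nu_u)|\le\delta/2$ for all large $R$. For each such $R$, apply the second case with $\delta/2$ in place of $\delta$. \qed

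\begin{remark}\rm
As in \cite[Theorem 2.6]{MST}, the limit $R\to\infty$ in \eqref{third} is taken last. It cannot in general be replaced by an arbitrary choice of $R_\gamma$ with $1\ll R_\gamma\ll\gamma^{-1}$, a variant mentioned in \cite[Section 6.1]{MST}. Suppose that $\hat\phi$ has no real zeros, as when $\phi$ is proportional to $(\chi*\chi)(r)e^{-|r|^2}$ for an even bump function $\chi$. By Wiener's theorem, the translates of $\phi$ span a dense subspace of $L^1(\R^d)$. Given $a,\kappa>0$, approximate the normalized indicator of the ball of radius $a$ to within $\kappa$ by a finite combination of translates. Passing to Riemann sums gives $\|A_{a/\gamma}\sigma-u\|\le C_{a,\kappa}\|J\sigma-u\|+2\kappa+o(1)$. The proof above then yields \eqref{first} for $R_\gamma=a/\gamma$, for every $a>0$. By a diagonal choice, \eqref{first} also holds for some $R_\gamma$ with $1\ll R_\gamma\ll\gamma^{-1}$. On that scale one sees $\delta_u$ rather than $\nu_u$.
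\end{remark}

\appendix

\section{Proof of Lemma \ref{mix}}\label{app}

For an edge $e=\{x,y\}$ of $\Z^2$, put $\eta_e:=\eta(x)\eta(y)$. We call $e$, and the dual edge crossing it, \emph{broken} if $\eta_e=-1$. The first step below is a version of the Peierls estimate. The second is the classical argument with a largest enclosed set, as in \cite[Lemma 2.1]{GH}.

\step{Step 1: $G$-almost surely, all clusters of broken dual edges are finite.}
Let $\mu_\Delta$ be the zero-field Ising measure with free boundary conditions in a square $\Delta$ of $N\times N$ sites. For a set $S$ of edges of $\Delta$, let $Z_S$ be the partition function with the sign of the coupling reversed on $S$. Write $e^{\pm\beta\eta_e}=\cosh\beta\pm\eta_e\sinh\beta$ and expand the product over the edges. Every monomial in the spins has a non-negative sum over configurations, so $Z_S\le Z_\emptyset$. Consequently
\begin{equation}\label{peierls}
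\mu_\Delta(\text{all edges of $S$ are broken})\le e^{-2\beta|S|}\mu_\Delta\Big(\prod_{e\in S}e^{-2\beta\eta_e}\Big)=e^{-2\beta|S|}\frac{Z_S}{Z_\emptyset}\le e^{-2\beta|S|}.
\end{equation}

Let $D_n$ be the event that a self-avoiding path of $n$ broken dual edges starts at $(\frac12,\frac12)$. It depends on the spins in a square of side $2n+2$. There are at most $4\cdot3^{n-1}$ such paths, and we put $p_n:=4\cdot3^{n-1}e^{-2\beta n}$. Since $\beta>\log\sqrt3$, we have $p_n\to0$. Fix $n$ with $p_n<1$.

Take $N=k(2n+2)$ and tile $\Delta$ by $k^2$ squares of side $2n+2$. Let $Y$ be the number of squares in which the corresponding translate of $D_n$ occurs. By \eqref{peierls} and a union bound over paths, any $j$ given translates occur together with $\mu_\Delta$-probability at most $p_n^j$. Summing over the $2^{k^2}$ possible sets of squares, we get $\mu_\Delta(p_n^{-Y})\le2^{k^2}$. Only $4N$ edges leave $\Delta$, so by the DLR equations the marginal of $G$ on $\Delta$ is at most $e^{8\beta N}\mu_\Delta$. Translation invariance and Jensen's inequality give
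\[
k^2\,G(D_n)\log(1/p_n)=G(Y)\log(1/p_n)\le\log G(p_n^{-Y})\le8\beta k(2n+2)+k^2\log2 .
\]
Letting $k\to\infty$, we obtain $G(D_n)\le\log2/\log(1/p_n)$, which tends to $0$ as $n\to\infty$. So almost surely no infinite broken path starts at $(\frac12,\frac12)$, nor, by translation invariance, at any other dual site.

\step{Step 2: conditioning on a surrounding circuit.}
Let $Q_n:=[-n,n]^2\cap\Z^2$, and let $\partial V$ be the set of sites outside $V$ with a neighbour in $V$. Let $T^\pm$ be the event that every $Q_n$ is contained in a finite set $V$ with $\eta=\pm1$ on $\partial V$. These are tail events.

We use planar duality in the following form \cite[Proposition 11.2]{Gr}: a finite connected subgraph $\Gamma$ of the dual lattice is surrounded by a circuit of $\Z^2$, each edge of which crosses a dual edge that touches $\Gamma$ but does not belong to it. Let $\Gamma$ consist of the dual lattice inside $[-n-\frac12,n+\frac12]^2$ and all the broken clusters that meet it. By Step 1, $\Gamma$ is almost surely finite. The circuit around it has no broken edge, so its spins are all equal, and it surrounds $Q_n$. One of the two signs occurs for infinitely many $n$. Hence $G(T^+\cup T^-)=1$.

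Let $T\subset T^+$ be a tail event, and let $F$ depend only on the spins in $Q_n$. The family of sets $V$ with $Q_n\subset V\subset Q_N$ and $\eta=1$ on $\partial V$ is closed under unions. On $T$ it is non-empty for all large $N$. When it is non-empty, let $V_N$ be its largest element. By maximality, the event $\{V_N=V\}$ depends only on the spins outside $V$, and the same is true of $T$. The DLR equations give
\[
G\big(F\mathbf 1_{T\cap\{V_N=V\}}\big)=\mu^{\nn}_{V,+}(F)\,G\big(T\cap\{V_N=V\}\big).
\]
Summing over $V$ and letting $N\to\infty$, we get
\[
\big|G(F\mathbf 1_T)-G(T)\mu^{\nn}_{0,+}(F)\big|\le\sup_{V\supset Q_n\text{ finite}}\big|\mu^{\nn}_{V,+}(F)-\mu^{\nn}_{0,+}(F)\big| .
\]
By (I1), the right-hand side tends to $0$ as $n\to\infty$. So $G(F\mathbf 1_T)=G(T)\mu^{\nn}_{0,+}(F)$, and likewise with the signs reversed. Applying this to $T^+$ and to $T^-\setminus T^+$ gives
\[
G=G(T^+)\,\mu^{\nn}_{0,+}+\big(1-G(T^+)\big)\,\mu^{\nn}_{0,-},
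\]
which proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AOV} Y. Aoun, S. Ott, Y. Velenik, Fixed-magnetization Ising model with a slowly varying magnetic field, \emph{J. Stat. Phys.} 191 (2024), 125.

\bibitem{B06} T. Bodineau, Translation invariant Gibbs states for the Ising model, \emph{Probab. Theory Related Fields} 135 (2006), 153--168.

\bibitem{C07} S. Chatterjee, Stein's method for concentration inequalities, \emph{Probab. Theory Related Fields} 138 (2007), 305--321.

\bibitem{E} R. S. Ellis, \emph{Entropy, Large Deviations, and Statistical Mechanics}, Springer, 1985.

\bibitem{FV} S. Friedli, Y. Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

\bibitem{GM72} G. Gallavotti, S. Miracle-Sol\'e, Equilibrium states of the Ising model in the two-phase region, \emph{Phys. Rev. B} 5 (1972), 2555--2559.

\bibitem{GH} H.-O. Georgii, Y. Higuchi, Percolation and number of phases in the two-dimensional Ising model, \emph{J. Math. Phys.} 41 (2000), 1153--1169.

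\bibitem{Gr} G. Grimmett, \emph{Percolation}, 2nd edition, Springer, 1999.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem{KL14} R. Koteck\'y, S. Luckhaus, Nonlinear elastic free energies and gradient Young-Gibbs measures, \emph{Comm. Math. Phys.} 326 (2014), 887--917.

\bibitem{MM75} A. Messager, S. Miracle-Sol\'e, Equilibrium states of the two-dimensional Ising model in the two-phase region, \emph{Comm. Math. Phys.} 40 (1975), 187--196.

\bibitem{Mi62} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{MST} A. Montino, N. Soprano-Loto, D. Tsagkarogiannis, Thermodynamics for spatially inhomogeneous magnetization and Young-Gibbs measures, \emph{J. Stat. Phys.} 164 (2016), 1318--1353. Numbering refers to arXiv:1511.02118.

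\bibitem{M99} S. M\"uller, Variational models for microstructure and phase transitions, in \emph{Calculus of Variations and Geometric Evolution Problems}, Lecture Notes in Math. 1713, Springer, 1999, 85--210.

\bibitem{R20} A. Raoufi, Translation-invariant Gibbs states of the Ising model: general setting, \emph{Ann. Probab.} 48 (2020), 760--777. Numbering refers to arXiv:1710.07608.

\end{thebibliography}

\end{document}
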